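\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Result}{Main Result}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Chain recurrence of singularities]{Chain recurrence of singularities of weak KAM solutions on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35F21, 49L25, 37J51, 37B20}
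\keywords{Hamilton-Jacobi equation, weak KAM theory, generalized characteristic, chain recurrence, Morse-Sard property.}

\begin{document}

\begin{abstract}
For mechanical Hamiltonians on $\T^n$, Cannarsa, Chen and Cheng proved under a Morse-Sard hypothesis that the chain recurrent set of the generalized characteristics semiflow is the critical set. We show that, for smooth Hamiltonians, the hypothesis can be dropped if and only if $n\le3$. For $n\ge4$ the conclusion fails both for $C^\infty$ potentials with a single maximum point and for $C^\infty$ geodesic flows. For $n=3$ the sharp regularity of the potential is $C^{3,1}$. In every dimension the conclusion holds with no hypothesis if the sum of the squared jumps of a chain is required to be small, and the exponent two is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Weak KAM theory describes the action-minimizing orbits of a Tonelli system through the viscosity solutions of a stationary Hamilton-Jacobi equation. These solutions need not be differentiable, and their singularities move along generalized characteristics \cite{AC}. For mechanical systems such curves form a semiflow, the gradient semiflow of a semiconcave function. In this paper we determine when its chain recurrence is as trivial as that of a smooth gradient flow.

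Let $\T^n=\R^n/\Z^n$, and consider a {\em mechanical Hamiltonian}
\begin{equation}\label{eq:H}
H(x,p)=\tfrac12\langle A(x)p,p\rangle+V(x),\qquad (x,p)\in\T^n\times\R^n,
\end{equation}
with $A$ and $V$ of class $C^2$, $A$ symmetric positive definite, and $\max V=0$. For $c\in\R^n$ let $\alpha_H(c)\ge0$ be the value of Mather's $\alpha$-function, and let $u_c$ be a weak KAM solution, that is, a periodic viscosity solution of
\begin{equation}\label{eq:HJ}
H(x,c+Du_c(x))=\alpha_H(c).
\end{equation}
The function $v_c(x)=\langle c,x\rangle+u_c(x)$ is semiconcave on $\R^n$. A point $x$ is {\em singular} if the superdifferential $D^+v_c(x)$ is not a singleton, and {\em critical} if $0\in D^+v_c(x)$. We write $\Crit(v_c)$ for the critical set. The {\em generalized characteristics} are the Lipschitz solutions of
\begin{equation}\label{eq:gc}
\dot{\mathbf x}(t)\in A(\mathbf x(t))D^+v_c(\mathbf x(t)).
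\end{equation}
Exactly one of them starts from each point, so they define a semiflow $\Phi_t$ on $\R^n$.

A {\em $T$-chain} from $x$ to $x'$ consists of points $x=x_0,\dots,x_k=x'$, $k\ge1$, and times $t_0,\dots,t_{k-1}\ge T$. Its {\em jumps} are the numbers
\[
\delta_j=|\Phi_{t_j}(x_j)-x_{j+1}|,\qquad 0\le j<k.
\]
Following \cite{Hurley}, $x$ belongs to the {\em chain recurrent set} $\RR(\Phi_t)$ if, for every $T>0$ and every positive continuous function $\eps$, there is a $T$-chain from $x$ to itself with $\delta_j<\eps(\Phi_{t_j}(x_j))$ for all $j$.

The first main result of Cannarsa, Chen and Cheng \cite{CCC} states that $\RR(\Phi_t)=\Crit(v_c)$, and hence that all the usual limit sets coincide, under the condition
\begin{equation}\tag{R}
\text{the regular values of $v_c$ are dense in $\R$.}
\end{equation}
From Rifford's generalized Sard theorems \cite{Rifford} they obtain (R) for $n=2$, and for $n=3$ when $H$ is real-analytic, or generic, or of class $C^4$ with $c=0$. Later work on the long-time behavior of the semiflow concerns its occupational and invariant measures \cite{ACCM,CH}.

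Three classical examples, all related to Whitney's \cite{Whitney}, suggest that some condition is needed. Hurley \cite{Hurley} found a gradient flow on $\R^3$ with nonstationary chain recurrent points. Mather \cite{Mather} found mechanical systems whose quotient Aubry set is an interval. Ferry \cite{Ferry} found a closed subset of $\R^4$ whose distance function has an interval of critical values. The first two examples are only finitely differentiable. In the third the irregularity comes from the boundary, and \eqref{eq:HJ} has no boundary. To our knowledge it has remained open whether (R), or the equality $\RR(\Phi_t)=\Crit(v_c)$, can fail for a smooth Hamiltonian.

We begin with a form of the theorem that needs no hypothesis. For $q\ge1$ let $\RR_q(\Phi_t)$ be the set of points $x$ such that, for all numbers $T,\eps>0$, some $T$-chain from $x$ to itself has $\sum_j\delta_j^q<\eps$. The case $q=1$ is Easton's strong chain recurrence \cite{Easton} (see also \cite{BSW}), and the sets increase with $q$. Let $L(\Phi_t)$ be the closure of the union of all $\omega$-limit sets, and let $\Omega(\Phi_t)$ be the nonwandering set.

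\begin{Result}\label{MR1}
For every $n$, every Hamiltonian \eqref{eq:H}, every $c$ and every weak KAM solution,
\[
L(\Phi_t)=\Omega(\Phi_t)=\RR_2(\Phi_t)=\Crit(v_c).
\]
\end{Result}

In low dimension condition (R) is automatic, down to a sharp regularity threshold.

\begin{Result}\label{MR2}
Condition {\rm(R)} holds, and so $\RR(\Phi_t)=\Crit(v_c)$, in each of the following cases:
\begin{enumerate}
\item $n\le2$;
\item $n=3$ and $\alpha_H(c)>0$;
\item $n=3$ and $V\in C^{3,1}$.
\end{enumerate}
For every $\gamma\in(0,1)$ there are $V\in C^{3,\gamma}(\T^3)$ and a weak KAM solution, with $A=\Id$ and $c=0$, for which $\RR(\Phi_t)\neq\Crit(v_c)$.
\end{Result}

The positive part overlaps with \cite{Rifford} and follows quickly from known tools. We use the method of Fathi, Figalli and Rifford \cite{FFR}, who met the same three cases for the Mather quotient. Our principal result is that, from dimension four on, even $C^\infty$ regularity is not enough, whether $\alpha_H(c)$ is zero or positive.

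\begin{Result}\label{MR3}
Let $n\ge4$, $c\in\R^n$ and $q>2$. Each of the following classes contains a $C^\infty$ Hamiltonian with a weak KAM solution for which $\RR(\Phi_t)\cap\RR_q(\Phi_t)$ contains a singular point that is not critical:
\begin{enumerate}
\item $H=\frac12|p|^2+V(x)$, where $V$ has a single maximum point and $\alpha_H(c)=0$;
\item $H=\frac12\langle A(x)p,p\rangle$, provided $c\ne0$; here $\alpha_H(c)>0$.
\end{enumerate}
In particular, the critical values of $v_c$ contain an interval, and the exponent $2$ in Main Result \ref{MR1} cannot be increased.
\end{Result}

\begin{Rem}
In case (1) with $c=0$ the Aubry set is one point, so the weak KAM solution is unique up to a constant. Thus the failure is caused neither by the choice of the solution nor by a large quotient Aubry set. Our examples use flat functions, and we do not settle the real-analytic case for $n\ge4$.
\end{Rem}

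To prove Main Result \ref{MR3} we make two families of calibrated curves collide head-on. On the singular hypersurface so created, the semiflow is close to the gradient flow of a Whitney-type function of three variables. The fine scales of this function are produced far in the past, where a horseshoe has magnified them enough for a smooth potential to create them. A three-dimensional horseshoe magnifies only two directions. We therefore need a Whitney-type function which is the sum of two functions of two variables, one for each family.

Section 2 contains the proofs of Main Result \ref{MR1} and of the positive part of Main Result \ref{MR2}. In Section 3 we construct the Whitney-type function and complete the proof of Main Result \ref{MR2}. Section 4 reduces Main Result \ref{MR3} to the existence of a geometric structure called a channel, and Section 5 constructs two channels. An estimate for a local Cauchy problem is proved in the appendix.

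\section{Recurrence of generalized characteristics semiflows}

\subsection{Basic properties}
We use the following known facts; see \cite{CS,CY} and \cite[Section 2]{CCC}. The letter $C$ denotes constants that may change from line to line.

\begin{Pro}\label{basic}
Let $H$, $v_c$ and $\Phi_t$ be as above.
\begin{enumerate}
\item[(a)] $v_c$ is Lipschitz, and $v_c(z)\le v_c(x)+\langle p,z-x\rangle+C|z-x|^2$ for all $x,z\in\R^n$ and $p\in D^+v_c(x)$.
\item[(b)] The semiflow is continuous and fixes the critical points. If $x\notin\Crit(v_c)$, then $v_c(\Phi_t(x))>v_c(x)$ for all $t>0$.
\item[(c)] If {\rm(R)} holds, then $\RR(\Phi_t)=\Crit(v_c)$.
\end{enumerate}
\end{Pro}

\subsection{Chains with square-summable jumps}
A jump of size $\delta$ can lower $v_c$ by an amount of order $\delta$. The semiflow recovers all but $O(\delta^2)$ of this loss in unit time. This is a version of the evolution variational inequality for gradient flows (compare \cite{AGS}).

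\begin{Lem}\label{evi}
There is $C$ such that $v_c(\Phi_1(x))\ge v_c(z)-C|x-z|^2$ for all $x,z\in\R^n$.
\end{Lem}

\begin{proof}
Let $\mathbf x(t)=\Phi_t(x)$, so that $\dot{\mathbf x}=A(\mathbf x)p$ with $p\in D^+v_c(\mathbf x)$. Put $E=\frac12\langle A(z)^{-1}(\mathbf x-z),\mathbf x-z\rangle$. Since $A$ is Lipschitz and $p$ is bounded, Proposition \ref{basic} gives, for a.e.\ $t\in[0,1]$,
\[
\dot E\le\langle p,\mathbf x-z\rangle+C|\mathbf x-z|^2\le v_c(\mathbf x)-v_c(z)+C'E\le v_c(\Phi_1(x))-v_c(z)+C'E.
\]
Hence $0\le e^{-C'}E(1)\le E(0)+\big(v_c(\Phi_1(x))-v_c(z)\big)\int_0^1e^{-C't}\,dt$.
\end{proof}

\begin{proof}[Proof of Main Result \ref{MR1}]
Clearly $\Crit(v_c)\subset L(\Phi_t)\subset\Omega(\Phi_t)$. If $x\in\Omega(\Phi_t)$, there are $y_i\to x$ and $\tau_i\to\infty$ with $\Phi_{\tau_i}(y_i)\to x$. The chains $x,\Phi_T(y_i),x$ with times $T,\tau_i-T$ show that $x\in\RR_2(\Phi_t)$.

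Now take a $1$-chain from $x$ to itself with $\sum\delta_j^2<\eps$, and put $z_j=\Phi_{t_j}(x_j)$. By Lemma \ref{evi},
\[
v_c(z_{j+1})\ge v_c(\Phi_1(x_{j+1}))\ge v_c(z_j)-C\delta_j^2 .
\]
Moreover $v_c(z_0)\ge v_c(\Phi_1(x))$ and $v_c(x)\ge v_c(z_{k-1})-C\delta_{k-1}$. Summing, we get $v_c(\Phi_1(x))-v_c(x)\le C(\eps+\sqrt\eps)$. If $x\in\RR_2(\Phi_t)$ we may let $\eps\to0$, so $x$ is critical by Proposition \ref{basic}(b).
\end{proof}

\subsection{Critical values in low dimension}

\begin{Pro}[{Ferry's lemma, \cite{Ferry}, \cite[Appendix A]{FFR}}]\label{ferry}
Let $d\ge2$ and $E\subset\R^d$. If $\varphi:E\to\R$ satisfies $|\varphi(x)-\varphi(z)|\le C|x-z|^d$ on $E$, then $\varphi(E)$ has Lebesgue measure zero.
\end{Pro}

\begin{The}\label{sard}
In the three cases of Main Result \ref{MR2}, $v_c(\Crit(v_c))$ has measure zero.
\end{The}

\begin{proof}
By Proposition \ref{basic}(a), $|v_c(x)-v_c(z)|\le C|x-z|^2$ on $\Crit(v_c)$. By Proposition \ref{ferry}, the critical points lying in a countable union of Lipschitz images of subsets of $\R^2$ therefore give a null set of values. This settles $n\le2$.

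For $n=3$ the singular set is contained in such a union \cite[Section 4.1]{CS}. At the other critical points $Dv_c=0$, so $V=\alpha_H(c)$. There are no such points if $\alpha_H(c)>0$.

Suppose finally that $\alpha_H(c)=0$ and $V\in C^{3,1}$. A zero of $V$ at which some derivative of order at most three is nonzero lies on one of the $C^1$ surfaces $\{\partial^\beta V=0,\ D\partial^\beta V\ne0\}$, $|\beta|\le2$. These surfaces are covered by the first paragraph. Let $E$ be the set of the remaining zeros. For $z\in E$ we have $|V(x)|\le C|x-z|^4$, so $|Dv_c(x)|\le C|x-z|^2$ a.e.\ by \eqref{eq:HJ}. Thus $|v_c(x)-v_c(z)|\le C|x-z|^3$, and Proposition \ref{ferry} applies to $E$ with $d=3$.
\end{proof}

\section{An example where noncritical points are chain recurrent}

\subsection{A function of Whitney type}
Let $I=[-1,1]$ and $Q_r=(-r,r)^3$. Fix integers $m,\ell\ge1$ with $400m\le\ell\le m^2$, and set
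\begin{equation}\label{eq:par}
\lambda=10m,\qquad M=m\ell,\qquad b=2/M,\qquad\text{so that}\quad b\lambda^2\le\tfrac12 .
\end{equation}
Define
\[
\sigma_j(t)=\frac{3j+t}{\lambda}\quad(1\le j\le m),\qquad \rho_i(r)=\frac{6i+r}{\lambda^2}\quad(1\le i\le\ell).
\]
The intervals $\sigma_j(I)$ are disjoint and lie in $(0,\frac12)$, and the same holds for the $\rho_i(I)$. Put $r_i=\rho_i(0)$ and $r_i'=\rho_i(3)$.

Let $\kappa$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-\frac34]$ and to $1$ on $[-\frac12,\infty)$. Set $\theta(t)=\kappa(t)\kappa(-t)$ and
\begin{gather*}
\beta(t)=\frac1m\sum_j\kappa(\sigma_j^{-1}t),\qquad g_0(r)=\sum_i\kappa(\rho_i^{-1}r-2),\qquad g_1(r)=\sum_i\kappa(\rho_i^{-1}r+1),\\
P(t,r)=\theta(t)\theta(r)\Big(1-\frac{(1-\beta(t))g_0(r)+\beta(t)g_1(r)}{\ell}\Big).
\end{gather*}
Then $P$ is smooth and supported in $[-\frac34,\frac34]^2$. Moreover,
\begin{equation}\label{eq:g}
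\begin{gathered}
g_0=0\text{ near }(-\infty,r_1],\qquad (g_0,g_1)=(i-1,i)\text{ on }\rho_i(I),\\
g_1=i\text{ near }[r_i,r_i'],\qquad g_0=i\text{ near }[r_i',r_{i+1}].
\end{gathered}
\end{equation}
The graph of $P$ is a hill. One climbs it by a single cliff of height $1$ and descends it by a winding staircase of $M$ steps of height $1/M$.

For $\varphi$ supported in $I^2$ put
\[
\mathcal S\varphi(t,r)=\sum_j\varphi(\sigma_j^{-1}t,r),\qquad \mathcal U\varphi(t,r)=\sum_i\varphi(t,\rho_i^{-1}r).
\]
These operators commute. For $y\in\R^3$ define $f=\sum_{k\ge0}f_k$, where
\begin{equation}\label{eq:f}
f_{2k}(y)=b^{2k}(\mathcal S^{2k}\mathcal U^kP)(y_1,y_2),\qquad f_{2k+1}(y)=b^{2k+1}(\mathcal S^{2k+1}\mathcal U^kP)(y_1,y_3).
\end{equation}
We have $|D^rf_k|\le C_r(b\lambda^r)^k$, so $f$ is $C^2$ with bounded second derivatives.

The maps $\Gamma_{ij}(y)=(\sigma_jy_1,\rho_iy_3,y_2)$ send $I^3$ into $I^3\cap\{y_1>0\}$. The definitions give
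\begin{equation}\label{eq:self}
f_0\circ\Gamma_{ij}=\text{const}-\tfrac b2\kappa(y_1),\qquad f_{k+1}\circ\Gamma_{ij}=bf_k\qquad\text{on }I^3 .
\end{equation}
Thus each downward step is overridden by a cliff of the next generation, which is twice as high.

\subsection{Chain recurrence}
We shall need recurrence not only for $Df$, but for all fields close to it in a relative sense.

\begin{Pro}\label{model}
Let $q>1$ satisfy $M<\lambda^q$. Let $Y$ be a Lipschitz vector field on $\R^3$ such that, for some positive function $\varrho$,
\begin{equation}\label{eq:rel}
|\varrho Y-Df|\le\frac1{10\lambda^3}\sum_{k\ge0}|Df_k|\qquad\text{on }I^3 .
\end{equation}
Then there is $y^*\in I^3$ with $Y(y^*)\ne0$ and the following property. For every $T>0$ the flow of $Y$ has $T$-chains from $y^*$ to itself, with orbit arcs in $Q_2$, for which $\sum\delta_j^q$ is arbitrarily small.
\end{Pro}

\begin{proof}
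Fix $T$. Let $d(y,y')$ be the infimum of $\sum\delta_j^q$ over the $T$-chains from $y$ to $y'$ with arcs in $Q_2$. It satisfies the triangle inequality. By \eqref{eq:rel}, $Y$ vanishes on
\[
Z=\{y\in I^3: Df_k(y)=0\text{ for all }k\}.
\]
Put $e^\pm=(\pm1,0,0)$. A {\em word} of length $k\ge0$ is a composition $\Gamma$ of $k$ maps $\Gamma_{ij}$.

\smallskip
{\em Step 1: slow drift.} Suppose that $\xi:[0,\tau]\to I^3$ solves $\dot\xi=Y(\xi)+\eps e$, where $|e|=1$, $\eps$ is small and $T\le\tau\le4/\eps$. Cut $[0,\tau]$ into intervals of length between $T$ and $2T$. By Gronwall's lemma we obtain a chain with $O(1/\eps)$ jumps of size $O(\eps)$. Hence $d(\xi(0),\xi(\tau))\le C\eps^{q-1}$. In particular $d(y,y')=0$ whenever a polygonal line in $Z$ joins $y$ to $y'$.

\smallskip
{\em Step 2: $d(\Gamma e^-,\Gamma0)=0$ for every word $\Gamma$.} Let $k$ be the length of $\Gamma$, and let $\Pi=[-1,0]\times[-\lambda^{-2},\lambda^{-2}]^2$. On $\Pi$ we have $f_0=\kappa(y_1)$ and $f_h=0$ for $h\ge1$. By \eqref{eq:self}, all the $f_h\circ\Gamma$ are constant on $\Pi$ except for
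\[
f_k\circ\Gamma=b^k\kappa(y_1)\qquad\text{and, if }k\ge1,\qquad f_{k-1}\circ\Gamma=\text{const}-\tfrac12b^k\kappa(y_1).
\]
So the two faces of the box $\Gamma\Pi$ orthogonal to $e_1$ lie in $Z$. On this box $Df$ is a nonnegative multiple of $e_1$, and $\sum|Df_h|\le3|Df|$. By \eqref{eq:rel},
\[
|(Y_2,Y_3)|\le\tfrac12\lambda^{-3}Y_1\qquad\text{on }\Gamma\Pi .
\]
The box has length $\lambda^{-k}$ and half-widths at least $\lambda^{-k-3}$. Hence the orbit of $Y+\eps e_1$ from $\Gamma e^-$ stays in it until it reaches the opposite face, at a time at most $1/\eps$. This time tends to infinity as $\eps\to0$, because $Y$ is Lipschitz and vanishes at an endpoint of the arc. A segment in $Z$ joins the arrival point to $\Gamma0$, so Step 1 proves the claim.

Now fix $y^*=(t^*,0,0)$ with $\kappa'(t^*)>0$. Then $Y(y^*)\ne0$ by \eqref{eq:rel}. The same argument, applied in $\Pi$ to the backward and forward orbits of $y^*$, gives
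\begin{equation}\label{eq:ystar}
d(e^-,y^*)=d(y^*,0)=0 .
\end{equation}

{\em Step 3: the staircase.} We have $\Gamma_{ij}e^\pm=(\sigma_j(\pm1),r_i,0)$. Consider the polygonal lines
\begin{align*}
&0\to(0,r_1,0)\to\Gamma_{11}e^-,\\
&\Gamma_{ij}e^+\to\Gamma_{i,j+1}e^-&&(j<m),\\
&\Gamma_{im}e^+\to(\tfrac12,r_i,0)\to(\tfrac12,r_i',1)\to(0,r_i',1)\to(0,r_{i+1},0)\to\Gamma_{i+1,1}e^-&&(i<\ell),\\
&\Gamma_{\ell m}e^+\to(1,r_\ell,0)\to e^+ .
\end{align*}
By \eqref{eq:g}, $Df_0=0$ on them. Each $f_k$ with $k\ge1$ vanishes near them, since at each of their points either $y_1\notin\bigcup_j\sigma_j([-\frac34,\frac34])$ or $(y_2,y_3)=(r_i',1)$. So the lines lie in $Z\cap\{y_1\ge0\}$. By \eqref{eq:self}, every word maps this set into itself. Steps 1 and 2 now give
\[
d(\Gamma e^-,\Gamma e^+)\le d(\Gamma0,\Gamma e^+)\le\sum_{i,j}d(\Gamma\Gamma_{ij}e^-,\Gamma\Gamma_{ij}e^+).
\]
If $\Gamma$ has length $k$, one jump from the rest point $\Gamma e^-$ shows that $d(\Gamma e^-,\Gamma e^+)\le(2\lambda^{-k})^q$. Iterating, we get $d(0,e^+)\le2^q(M\lambda^{-q})^k$ for all $k\ge1$. Thus $d(0,e^+)=0$.

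Finally, the line $e^+\to(1,1,1)\to(-1,1,1)\to e^-$ lies in $Z$. Together with \eqref{eq:ystar} this gives $d(y^*,y^*)=0$.
\end{proof}

These chains stay in a compact set, so $y^*$ is also chain recurrent in the sense of the introduction.

\begin{proof}[Proof of Main Result \ref{MR2}]
The positive part follows from Theorem \ref{sard} and Proposition \ref{basic}(c). For the example take $\ell=m^2$, so that $M<\lambda^3$ and $b=2000\lambda^{-3}$. Each $f_k$ is independent of one variable and is supported in $(-1,1)^2$ in the other two. Hence $u(x)=f(2x)$ extends from $[-\frac12,\frac12]^3$ to a $C^2$ function on $\T^3$. It solves \eqref{eq:HJ} classically with $A=\Id$, $c=0$ and $V=-\frac12|Du|^2$. By Proposition \ref{model}, its gradient flow has a noncritical chain recurrent point.

It remains to check the regularity of $V$. We have $\partial_tP=0$ for $t\in\sigma_j\sigma_{j'}(I)$, and $\partial_rP=0$ for $r\in\rho_i(I)$. Let $k\ge h+2$. It follows that $\partial_1f_h=0$ on $\supp f_k$, and that $Df_h=0$ there if $k-h$ is even. If $k-h$ is odd, $y_1$ is the only variable common to $f_h$ and $f_k$. In both cases $\langle Df_h,Df_k\rangle=0$. Therefore
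\[
|Df|^2=\sum_k\big(|Df_k|^2+2\langle Df_k,Df_{k+1}\rangle\big).
\]
The $k$-th term has $C^r$ norm $O((b^2\lambda^{r+2})^k)$. By interpolation its $C^{3,\gamma}$ norm is $O((b^2\lambda^{5+\gamma})^k)$. Since $b^2\lambda^{5+\gamma}=4\cdot10^6\lambda^{\gamma-1}<1$ for large $m$, we get $V\in C^{3,\gamma}$.
\end{proof}

\section{Singularities may be chain recurrent}

From now on $q>2$ is fixed, $\ell=400m$, and $m\ge400$ is so large that $M=4\lambda^2<\lambda^q$. We do not normalize $\max V$ until the end of the construction. Put
\[
\Lambda=\lambda^2,\qquad a=b^2,\qquad \mathcal L=\mathcal S^2\mathcal U,\qquad P^+=P,\qquad P^-=b\,\mathcal SP,
\]
and let $J(y)=(y_1,y_3,y_2)$. We regard functions on $\R^2$ as functions of the first two coordinates of $\R^3$. Then
\begin{equation}\label{eq:split}
a\Lambda^2\le\tfrac14,\qquad f_{2k}=a^k\mathcal L^kP^+,\qquad f_{2k+1}=a^k(\mathcal L^kP^-)\circ J .
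\end{equation}
Here $\mathcal L\varphi=\sum_S\varphi\circ S^{-1}$, where $S$ runs over the homotheties $S(t,r)=(\sigma_j\sigma_{j'}t,\rho_ir)$ of ratio $1/\Lambda$.

\subsection{A horseshoe}
By a {\em shear} we mean a map $y\mapsto y+\phi(y_i)e_j$ of $\R^3$, where $i\ne j$ and $\phi$ is smooth with bounded derivative.

\begin{Lem}\label{fold}
There is a finite composition $F$ of shears and positive diagonal linear maps such that:
\begin{enumerate}
\item[(a)] $F(\overline Q_{10})\subset\overline Q_6$;
\item[(b)] if $y\in\overline Q_{10}$ and $(y_1,y_2)\in S(I^2)$, then $F(y)=(S^{-1}(y_1,y_2),\delta_*y_3+c_S)$, with constants $0<\delta_*\le1$ and $c_S$;
\item[(c)] all other points of $\overline Q_{10}$ are mapped outside $I^2\times\R$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\sigma$ run over the maps $\sigma_j\sigma_{j'}$. The intervals $I_\sigma=\sigma([-\frac54,\frac54])$ are disjoint. Choose $\phi_0\in C_c^\infty(\R)$ with $|\phi_0|\le\frac32$ and $\phi_0=\sigma^{-1}$ on each $I_\sigma$. Then $\phi_0(t)-\Lambda t$ equals a constant $h_\sigma$ on $I_\sigma$. Choose a smooth $\phi_1:\R\to[0,12]$, equal to $0$ on each $\sigma(I)$ and to $12$ outside $\bigcup I_\sigma$. For small $\delta\le\frac1{40}$ choose a smooth $\phi_2$ with bounded derivative, such that $|\phi_2(h)-h|\le\frac14$ everywhere and $\phi_2(h)=h_\sigma$ when $|h-h_\sigma|\le10\delta$. Define
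\[
F'(y)=\big(\Lambda y_1+\phi_2(h),\ y_2+\phi_1(y_1),\ \delta'h\big),\qquad h=\phi_0(y_1)-\Lambda y_1+\delta y_3 .
\]
This is a composition of the required kind.

On $\overline Q_{10}$ the first component is within $\frac12$ of $\phi_0(y_1)$, and it equals $\sigma^{-1}y_1$ when $y_1\in I_\sigma$. So for small $\delta'>0$ the image of $\overline Q_{10}$ lies in $[-2,2]\times[-22,22]\times I$. If $y\in\overline Q_{10}$ and $F'(y)\in I^2\times\R$, the second component forces $y_1\in I_\sigma$ for some $\sigma$, and then the first forces $y_1\in\sigma(I)$. For such $y_1$ we have $F'(y)=(\sigma^{-1}y_1,y_2,\delta'(h_\sigma+\delta y_3))$.

Construct $F''$ in the same way, with $y_1$ and $y_2$ exchanged, the $\rho_i$ in place of the $\sigma$, and $4$ in place of $12$. We may arrange that it maps $[-2,2]\times[-22,22]\times I$ into $[-6,6]\times[-2,2]\times I$. Then $F=F''\circ F'$ satisfies (a)--(c).
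\end{proof}

\subsection{Channels}
Let $d_k\in(0,1]$, $k\ge1$, satisfy $\inf d_k>0$. The maps $F_k=\diag(1,1,d_k)\circ F$ also satisfy (a)--(c). Put $E_0^+=\Id$, $E_0^-=J$ and $E_k^\pm=F_k\circ E_{k-1}^\pm$. Let $\TT\subset\R^3\times\R$ be the union of the {\em central block} $Q_{10}\times[-1,1]$ and the {\em blocks}
\[
\TT_k^\pm=\{(y,s): E_k^\pm(y)\in Q_{10},\ k+1<\pm s\le k+2\},\qquad k\ge0 .
\]
By (a), $\TT$ is open. On $\TT_k^\pm$ we use the {\em block coordinates} $(z,s)$ with $z=E_k^\pm(y)$. A function is {\em tame} if, in these coordinates, each of its $C^r$ norms is finite on every block, including the central one, and is at most $e^{o(k)}$ on $\TT_k^\pm$.

\begin{Def}
Let $H_0$ be a smooth mechanical Hamiltonian on $\T^4$, and let $c\in\R^4$ and $\alpha\in\R$. A {\em channel} for $(H_0,c,\alpha)$ consists of a sequence $(d_k)$ as above, a smooth injective immersion $\Psi:\TT\to\T^4$, and a smooth even function $\nu(s)>0$ equal to $1$ on $[-1,1]$, with the following properties.
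\begin{enumerate}
\item[(C1)] There is a Lipschitz function $W$ on $\R^4$ such that $W-\langle c,x\rangle$ is periodic, $H_0(x,DW)\le\alpha$ a.e., and $\Psi^*dW=-\operatorname{sgn}(s)\nu(s)\,ds$.
\item[(C2)] In the coordinates given by $\Psi$, with momenta $(p,p_s)\in\R^3\times\R$,
\[
H_0=\alpha+\tfrac12\mu\,\big(p_s^2+\langle Bp,p\rangle-\nu^2\big).
\]
Here $\mu$ is a positive function with $\mu\nu$ bounded, and the matrix function $B$ equals $\Id$ for $|s|\le\frac12$.
\item[(C3)] The functions $\nu$ and $1/\nu$, the Jacobian matrix of $\Psi$ in block coordinates, and its inverse are tame.
\end{enumerate}
\end{Def}

By (C3), $\mu$, $1/\mu$ and the matrix $B$ in block coordinates are tame too.

\begin{The}\label{realize}
Suppose that $(H_0,c,\alpha)$ has a channel. Then there is $U\in C^\infty(\T^4)$, vanishing outside $\Psi(\TT)$, such that $H=H_0+U$ has the following properties.
\begin{enumerate}
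\item[(a)] Its potential is smaller than $\alpha$ on $\Psi(\TT)$, and $\alpha_H(c)=\alpha$.
\item[(b)] For some weak KAM solution, $\RR(\Phi_t)\cap\RR_q(\Phi_t)$ contains a singular point that is not critical.
\end{enumerate}
Property {\rm(b)} also holds, with the same solution, for $\alpha+\varphi(x)(H-\alpha)$, where $\varphi$ is any positive smooth function on $\T^4$.
\end{The}

\begin{proof}
We identify $\TT$ with its image. Up to additive constants, which we ignore, $W=\min(W^+,W^-)$ on $\TT$, where $W^\pm=\mp\int_0^s\nu$. Write $|Dw|_*^2=w_s^2+\langle BD_yw,D_yw\rangle$.

Fix $\varsigma\in C_c^\infty(0,1)$, nonnegative and of integral one. Let $\eps>0$ be small; the constants below do not depend on it. Define $g=0$ on the central block and
\[
g=\eps a^k\varsigma(|s|-k-1)P^\pm(z)\qquad\text{on }\TT_k^\pm .
\]
This is a smooth function on $\TT$, and $|g|\le\nu/2$ by (C3).

\smallskip
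{\em Step 1: two local solutions.} Let $\mathcal D^\pm$ be the union of $Q_9\times[-1,1]$ and the parts of the blocks $\TT_k^\pm$ where $z\in Q_9$. We construct locally $C^{1,1}$ functions $\psi^\pm$ on $\mathcal D^\pm$ such that
\begin{gather}
|D(W^\pm+\psi^\pm)|_*=\nu+g,\label{eq:eik}\\
|\psi^\pm|+|D_{z,s}\psi^\pm|\le C\eps a^k\qquad\text{in }\TT_k^\pm,\label{eq:small}\\
|D_y\psi^++D_y\psi^--\eps Df|\le C\eps^2\sum_k|Df_k|\qquad\text{on }Q_9\times[-1,1].\label{eq:close}
\end{gather}
In the central block, \eqref{eq:small} will hold with $k=0$.

We treat the sign $+$; the other sign is identical in block coordinates. In $\TT_k^+$ put $\tau=k+2-s$. Then \eqref{eq:eik} follows from
\[
\psi_\tau+K(z,\tau,D_z\psi)=g,\qquad K(z,\tau,p)=\nu+g-\sqrt{(\nu+g)^2-\langle Bp,p\rangle}.
\]
By tameness, $K$ satisfies the hypotheses of Lemma \ref{cauchy} with a constant $L_k=e^{o(k)}$ independent of $\eps$. We use the seminorm $\|\cdot\|$ and the constant $C_0$ of that lemma. Put $\epsilon_k=2\eps a^k\|P^+\|$, so that $\sum_kL_k\epsilon_k\le C\eps$.

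Fix a large integer $\bar k$, prescribe $\psi=0$ at $s=\bar k+2$, and solve block by block towards the centre. Let $\psi_k(z)$ be the trace at $s=k+1$, in the coordinates of $\TT_k^+$, and let $\psi_{\bar k+1}=0$. We claim that $\psi_k$ vanishes outside $I^2\times\R$, that $\|\psi_k\|\le2\epsilon_k$, and that
\begin{equation}\label{eq:ind}
\Big|D\psi_k-\eps\sum_{j=k}^{\bar k}a^jD\mathcal L^{j-k}P^+\Big|\le\eta_k\,\eps\sum_{j=k}^{\bar k}a^j|D\mathcal L^{j-k}P^+|\qquad\text{on }Q_9,
\end{equation}
where $1+\eta_k=\prod_{j=k}^{\bar k}(1+C_0L_j\epsilon_j)$.

Assume this for $k+1$. The initial datum in $\TT_k^+$ is $\psi_{k+1}\circ F_{k+1}$, which is smooth on $Q_{10}$ by Lemma \ref{fold}(a). By part (c) of that lemma it vanishes outside the columns $S(I^2)\times\R$. On the columns $F_{k+1}$ is affine, with linear part of norm $\Lambda$. Hence, by \eqref{eq:split},
\[
\|\psi_{k+1}\circ F_{k+1}\|+\int_0^1\|g(\cdot,\tau)\|\,d\tau\le2a\Lambda^2\epsilon_k+\tfrac12\epsilon_k\le\epsilon_k .
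\]
So Lemma \ref{cauchy} applies, and $\|\psi(\cdot,\tau)\|\le2\epsilon_k$. For every smooth $\varphi(z_1,z_2)$ supported in $I^2$, Lemma \ref{fold} gives
\[
\varphi\circ F_{k+1}=\mathcal L\varphi,\qquad \Lambda\,|D\varphi|\circ F_{k+1}=|D\mathcal L\varphi|\qquad\text{on }Q_{10}.
\]
Thus the initial datum satisfies \eqref{eq:ind} with $\eta_{k+1}$ in place of $\eta_k$ and with the terms $j=k$ omitted. Now \eqref{eq:cauchy} yields \eqref{eq:ind}. It also shows that $D_z\psi=0$ outside $I^2\times\R$, so $\psi=0$ there by the equation. This proves the claim.

The bound on $\|\psi(\cdot,\tau)\|$, the location of the support and the equation give \eqref{eq:small}. We cross the central block by one more application of Lemma \ref{cauchy}, with zero source. The pieces fit together smoothly, since they solve the same equation and have the same traces.

By the equation, all second derivatives in $(z,s)$ are bounded on each block uniformly in $\bar k$. So a subsequence converges in $C^1$ on each block, as $\bar k\to\infty$, to a locally $C^{1,1}$ solution $\psi^+$. Since $\eta_0\le C\eps$, estimate \eqref{eq:close} follows from \eqref{eq:ind} for both signs, \eqref{eq:cauchy} in the central block, and \eqref{eq:split}.

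\smallskip
{\em Step 2: the potential and a global subsolution.} For $r=7,8,9$ choose a $J$-invariant function $\zeta_r\in C_c^\infty(Q_{r+1};[0,1])$ equal to $1$ on $\overline Q_r$. Choose smooth functions $\vartheta_r:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$, with $\vartheta_{r+1}=1$ on $\supp\vartheta_r$. Set $\chi_r=\zeta_r(y)$ for $|s|\le2$, and
\[
\chi_r=(1-\vartheta_r)\,\zeta_r(E_{k-1}^\pm y)+\vartheta_r\,\zeta_r(E_k^\pm y)\qquad\text{on }\TT_k^\pm,\ k\ge1,
\]
where $\vartheta_r$ is evaluated at $|s|-k-1$. These functions are smooth, and their supports meet each slab $|s|\le\text{const}$ in a compact subset of $\TT$. By Lemma \ref{fold}(a), $\chi_{r+1}=1$ on $\supp\chi_r$. Define
\[
N=\nu+\chi_8g+\sqrt\eps\,a^{\sqrt{1+s^2}/2}(\chi_9-\chi_7)>0,\qquad U=\tfrac12\mu(\nu^2-N^2).
\]
Put $w^\pm=W^\pm+\chi_8\psi^\pm$. Let $w=\min(w^+,w^-)$ on the central block and $w=w^\pm$ on $\TT_k^\pm$; these definitions match by \eqref{eq:small}. Outside $\TT$ set $U=0$ and $w=W$. We regard $w-W$ as a periodic function.

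A translation-invariant partition of unity in $s$ splits $U$ into smooth functions with compact support in $\TT$. In block coordinates their $C^r$ norms decay exponentially. By (C3) the same holds on $\T^4$, so $U\in C^\infty(\T^4)$. In the same way, $w-W$ is Lipschitz and its gradient vanishes a.e.\ outside $\TT$.

On $\TT$ the potential of $H=H_0+U$ is $\alpha-\frac12\mu N^2<\alpha$, and the inequality $H(x,Dw)\le\alpha$ means $|Dw|_*\le N$. There are three cases.
\begin{itemize}
\item Where $\chi_8=1$, we have $|Dw^\pm|_*=\nu+g\le N$, with equality where $\chi_7=1$.
\item Where $\chi_8=0$, we have $|Dw^\pm|_*=\nu\le N$.
\item Where $0<\chi_8<1$, we have $\chi_9-\chi_7=1$. In $\TT_k^\pm$ this gives $N\ge\nu-C\eps a^k+C^{-1}\sqrt\eps\,a^{k/2}$, whereas $|Dw^\pm|_*\le\nu+\eps a^ke^{o(k)}$ by \eqref{eq:small}. The central block is like the case $k=0$.
\end{itemize}
Hence $H(x,Dw)\le\alpha$ a.e.\ when $\eps$ is small.

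\smallskip
{\em Step 3: the weak KAM solution.} Let $O=Q_3\times(-\frac12,\frac12)$. Take a point of $O$ at which, say, $w^+\le w^-$, and follow the field $A\,Dw^+$ backward from it. As long as $\chi_7=1$, the coordinate $s$ increases, and $|dz/ds|=|K_p|\le C\eps$ in every block.

We claim that $E_{k-1}^+y\in Q_{13/2}$ when $s=k+1$, for all $k\ge1$. This is clear for $k=1$. If it holds for $k$, the curve enters $\TT_k^+$ with $z\in\overline Q_6$, and $z$ then moves by at most $C\eps$. The maps $F_k^{-1}$ are uniformly Lipschitz on $Q_{10}$, so $E_{k-1}^+y=F_k^{-1}z$ stays in $Q_7$. Thus $\chi_7=1$ throughout the block, and the claim holds for $k+1$.

Since $|\dot s|\le2\mu\nu$ is bounded, the curve is defined for all negative times. In the central block $Dw^+$ and $Dw^-$ have the same $A$-norm along it, so $\langle A\,Dw^+,Dw^+-Dw^-\rangle\ge0$. Therefore $w^+\le w^-$ persists backward, and $w=w^+$ on the whole curve. As $H(x,Dw^+)=\alpha$ along it, the curve is calibrated by $w$ at the level $\alpha$.

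We now use standard properties of the Lax-Oleinik semigroup $T_t^-$ of $H(x,c+p)-\alpha$; see \cite{Fathi}. Since $u=w-\langle c,x\rangle$ is a periodic subsolution, the functions $T_t^-u$ are equi-Lipschitz and nondecreasing in $t$. They equal $u$ at the endpoint of any calibrated curve defined on $(-\infty,0]$, hence on $O$. So they converge uniformly to a fixed point $u_c$ of the semigroup. Thus $\alpha_H(c)=\alpha$, $u_c$ is a weak KAM solution, and
\[
v_c=\min(w^+,w^-)\qquad\text{on a lift of }O .
\]

{\em Step 4: the singular dynamics.} In $O$ we have $w^+-w^-=-2s+\psi^+-\psi^-$. By \eqref{eq:small}, the set $\Sigma=\{w^+=w^-\}$ is a Lipschitz $C^1$ graph $s=\bar s(y)$ over $Q_3$, and it consists of singular points. On $\Sigma$ the Lipschitz field
\[
X=\tfrac12A(Dw^++Dw^-)
\]
belongs to $A\,D^+v_c$. It is tangent to $\Sigma$, because $Dw^+$ and $Dw^-$ have the same $A$-norm. By uniqueness for \eqref{eq:gc}, its orbits in $\Sigma$ are orbits of $\Phi_t$. In the coordinate $y$ they are the orbits of
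\[
Y(y)=\tfrac12\big(\mu\,(D_y\psi^++D_y\psi^-)\big)(y,\bar s(y)).
\]
Cut $Y$ off outside $Q_2$. By \eqref{eq:close}, it satisfies \eqref{eq:rel} with $\varrho=2/(\eps\mu)$ when $\eps$ is small. The chains of Proposition \ref{model} lift to a compact part of $\Sigma$, and their jumps grow by at most a constant factor. So the point of $\Sigma$ above $y^*$ lies in $\RR(\Phi_t)\cap\RR_q(\Phi_t)$. It is not fixed, so it is not critical.

Replacing $H$ by $\alpha+\varphi(H-\alpha)$ does not change the viscosity solutions at the level $\alpha$. It multiplies $Y$ by a positive Lipschitz function, which only changes $\varrho$.
\end{proof}

\section{Two smooth examples}

It remains to construct channels. We use the following elementary fact. Given $c$ and an embedded closed ball in a torus, there is a smooth function $l_c$ on the universal cover such that $l_c-\langle c,x\rangle$ is periodic and $Dl_c=0$ over the ball.

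\subsection{A potential with one maximum point}

\begin{Lem}\label{holonomy}
There is a smooth function $\omega(\xi,r)$ on $\R^3\times[0,1]$, with $\omega_r>0$ and with $\omega=r$ for $r$ near $0$ and $1$, whose Euclidean gradient line from $(\xi,0)$ arrives at $(F(\xi),1)$ for every $\xi$.
\end{Lem}

\begin{proof}
Let $\mathcal G$ be the set of diffeomorphisms of $\R^3$ that can be realized in this way on $\R^3\times[0,h]$ for every $h>0$. Stacking slabs shows that $\mathcal G$ is closed under composition. It is also invariant under orthogonal conjugation.

Let $\phi$ be an increasing diffeomorphism of $\R$. Join the identity to $\phi$ by an isotopy $\phi_r$, $0\le r\le h$, stationary near the ends, and put $X=(\partial_r\phi_r)\circ\phi_r^{-1}$. The solutions of $dr/dt=-X(t,r)$ are global, since $X=0$ for $r$ near $0$ and $h$. Let $\omega(t,r)$ be the value at $t=0$ of the solution through $(t,r)$. Then $\omega_r>0$, $\omega=r$ near the ends, and $\omega_t=X\omega_r$. So the gradient lines of $\omega$ are the curves $r\mapsto(\phi_r(t),r)$. Hence $\mathcal G$ contains the map that applies $\phi$ to one coordinate.

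In particular $\mathcal G$ contains all products of symmetric positive definite matrices. By polar decomposition these products form a normal subgroup of $GL^+(3,\R)$. It strictly contains the positive scalars, so it is the whole group, because $SL(3,\R)$ is simple.

Finally, consider a shear $y\mapsto y+\phi(y_i)e_j$. For small $\delta>0$ the maps $E(y)=y+\delta\phi(y_i)e_i$ and $R(y)=y+\delta^{-1}y_ie_j$ lie in $\mathcal G$, together with their inverses. The shear equals $E^{-1}RER^{-1}$. Thus $F\in\mathcal G$.
\end{proof}

\begin{Pro}\label{chan1}
For every $c\in\R^4$ there is $V_0\in C^\infty(\T^4)$, with $V_0(0)=0$ and $V_0<0$ elsewhere, such that $(\frac12|p|^2+V_0,c,0)$ has a channel whose image does not contain $0$.
\end{Pro}

\begin{proof}
Take $d_k=1$, and choose $\nu$ with $\nu(s)=e^{-\sqrt{|s|}}$ for $|s|\ge2$. Define a smooth function $\mathsf s$ on $\R^4=\{(\xi,r)\}$ by $\mathsf s=r$ for $|r|\le1$ and
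\[
\mathsf s(\xi,j+r)=j+\omega(\xi,r)\quad(j=1,2,\dots,\ 0\le r\le1),\qquad \mathsf s(\xi,-r)=-\mathsf s(J\xi,r).
\]
Let $\Psi_0(y,s)$ be the point of the gradient line of $\mathsf s$ through $(y,0)$ at which $\mathsf s=s$. Then $\Psi_0$ is an injective immersion. By Lemma \ref{holonomy}, its restrictions to the blocks $\TT_k^\pm$ are all the same in block coordinates, up to isometries of $\R^4$. Moreover $\Psi_0(\TT)$ lies in a cylinder $|\xi|\le R$.

Choose $\zeta_0,\zeta\in C_c^\infty(\R^3;[0,1])$ with $\zeta_0=1$ for $|\xi|\le R$ and $\zeta=1$ near $\supp\zeta_0$. For $X=(\xi,r)$ set
\[
W_0=\zeta(\xi)\int_{|\mathsf s|}^\infty\nu,\qquad N_0=\zeta(\xi)\,\nu(\mathsf s)|D\mathsf s|+C(1-\zeta_0(\xi))\,e^{-(1+|X|^2)^{1/8}} .
\]
Then $N_0$ is a positive Schwartz function, and $|DW_0|\le N_0$ a.e.\ if $C$ is large.

Take $X_*$ at distance more than $10$ from $\supp\zeta\times\R$, and let $\iota(X)=(X-X_*)/|X-X_*|^2$. Put
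\[
W_1=W_0\circ\iota^{-1},\qquad N_1(x)=|x|^{-2}N_0(\iota^{-1}x),\qquad W_1(0)=N_1(0)=0 .
\]
Since $N_0$ is a Schwartz function, $N_1$ is smooth. Since $\iota$ is conformal, $|DW_1|\le N_1$ a.e. Also $W_1$ is supported in $\{|x|<\frac1{10}\}$.

Take $l_c$ with $Dl_c=0$ for $|x|\le\frac14$. Choose a smooth function $N_2\ge|Dl_c|$ on $\T^4$, equal to $N_1$ for $|x|\le\frac15$ and positive away from $0$. Define
\[
V_0=-\tfrac12N_2^2,\qquad W=l_c+\sum_{j\in\Z^4}W_1(\cdot-j),\qquad \Psi=\iota\circ\Psi_0 \pmod{\Z^4}.
\]
Then (C1) holds. By conformality the $s$-lines are orthogonal to the levels of $s$, and $N_2=\nu|D_xs|$ on $\Psi(\TT)$. This gives (C2) with $\mu=|D_xs|^2=O(1+s^4)$ and with $B=\Id$ for $|s|\le1$. The inversion contributes only powers of $k$ to the norms on $\TT_k^\pm$, so (C3) holds.
\end{proof}

\subsection{A geodesic flow}
Calibrated curves now have constant speed, so the channel must wind around the torus forever. We place it along a wandering domain near a homoclinic tangency. Wandering domains near tangencies were constructed by Colli and Vargas \cite{CV}. The rescaling of return maps to H\'enon-like maps, and the use of their compositions to produce prescribed maps, are ideas from the work of Gonchenko, Shilnikov and Turaev; see \cite{Turaev}. We give a direct construction.

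\begin{Lem}\label{wander}
There are a diffeomorphism $G$ of $\R^3$, isotopic to the identity with compact support, numbers $d_k\in(0,1]$ with $\inf d_k>0$, positive integers $n_k=O(\sqrt{k+1})$, and orientation-preserving affine maps $\phi_k$ with $\|D\phi_k\|+\|D\phi_k^{-1}\|\le e^{o(k)}$, such that:
\begin{enumerate}
\item[(a)] $G^{n_k}\circ\phi_k=\phi_{k+1}\circ F_{k+1}$ on $\overline Q_{10}$ for all $k\ge0$;
\item[(b)] the sets $G^i\phi_k(\overline Q_{10})$, $k\ge0$, $0\le i<n_k$, are disjoint and have bounded union, and a plane $x_1=\mathrm{const}$ strictly separates $\phi_0(\overline Q_{10})$ from all the others.
\end{enumerate}
\end{Lem}

\begin{proof}
Diagonal matrices normalize the set of shears. So $F$ is a positive diagonal matrix $\Delta$ composed with a product of, say, $n_F$ shears. Put $h=3(n_F+8)$, and fix $\varkappa>0$ with $(4\varkappa)^h\le\det\Delta$. For $j\ge j_0$, with $j_0$ large, put
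\[
m_j=\lfloor\sqrt j\rfloor,\qquad \pi_j(t)=\frac1j+\frac t{j^3},\qquad \varkappa_j=\varkappa\,2^{m_{j+1}-m_j}\Big(1+\frac3j\Big)^3\in[\varkappa,4\varkappa].
\]

We first factor $F_{k+1}$ into maps of the form
\[
\mathcal H_j(z)=\big(z_2,\ z_3,\ \varkappa_jz_1+\Theta_j(z_2,z_3)\big).
\]
Three consecutive such maps update $z_1,z_2,z_3$ in turn. By choosing the $\Theta_j$, their composition can therefore be made equal to $\diag(\varkappa_j,\varkappa_{j+1},\varkappa_{j+2})$ composed with any given shear. Hence the composition of the $\mathcal H_j$ with $j_0+kh\le j<j_0+(k+1)h$ can be made equal to $\Delta_k$ composed with any given product of $n_F+8$ shears. Here $\Delta_k$ is a diagonal matrix, independent of the shears, with entries in $[\varkappa^{h/3},(4\varkappa)^{h/3}]$.

Set $d_{k+1}=\det\Delta_k/\det\Delta$. These numbers lie in $(0,1]$ and are bounded away from zero. The diagonal matrix $\Delta_k^{-1}\diag(1,1,d_{k+1})\Delta$ has determinant one and ranges in a compact set. It is a product of eight linear shears with bounded coefficients, by two applications of
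\[
\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}=
\begin{pmatrix}1&0\\t^{-1}-1&1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\t-1&1\end{pmatrix}
\begin{pmatrix}1&-t^{-1}\\0&1\end{pmatrix}.
\]
So we can choose the $\Theta_j$ in such a way that the $k$-th composition is $F_{k+1}$. The $\Theta_j$ are bounded in every $C^r_{\rm loc}$, and the partial compositions in each group map $\overline Q_{10}$ into a cube $Q_R$, $R>10$. These bounds do not depend on $k$ or $j_0$.

Take $j_0$ so large that the intervals $\pi_j([-2R,2R])$, $j\ge j_0$, are disjoint and lie in $(0,\frac18)$. There is a smooth function $\Theta$ on $\R^2$ such that, for $j\ge j_0$ and $|z_2|,|z_3|\le R$,
\[
\Theta(\pi_{j+1}z_2,\pi_{j+2}z_3)=2^{-m_{j+1}}\big(1+\pi_{j+3}(\Theta_j(z_2,z_3))\big)-\varkappa\,2^{-m_j}(1+1/j).
\]
Indeed, cut off the right side in $|z_2|,|z_3|<2R$ and sum over $j$. The supports are disjoint, and the $j$-th term has $C^r$ norm $O(j^{3r}2^{-\sqrt j})$. Define
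\[
G(x)=\begin{cases}
(x_1/2,\ x_2,\ 2x_3)&\text{near }[-\frac32,\frac32]\times I\times[-\frac34,\frac34],\\[2pt]
(1+x_2,\ x_3-1,\ \varkappa x_1+\Theta(x_2,x_3-1))&\text{near }(0,0,1)+\overline Q_{1/8}.
\end{cases}
\]
These are orientation-preserving embeddings of two disjoint balls, with disjoint images. By the disc theorem \cite[Chapter 8, Section 3]{Hirsch}, any such pair extends to a diffeomorphism isotopic to the identity with compact support. Put
\[
\varphi_j(z)=\big(1+\pi_jz_1,\ \pi_{j+1}z_2,\ 2^{-m_j}(1+\pi_{j+2}z_3)\big).
\]
A point of $\varphi_j(Q_R)$ is mapped $m_j$ times by the first formula and then once by the second. Substitution gives $G^{m_j+1}\circ\varphi_j=\varphi_{j+1}\circ\mathcal H_j$ on $Q_R$. This proves (a), with $\phi_k=\varphi_{j_0+kh}$ and with $n_k$ the sum of the $m_j+1$ over the $k$-th group.

On the boxes $G^i\varphi_j(Q_R)$, $0\le i\le m_j$, the coordinate $x_2$ determines $j$, and $x_1$ determines $i$. On the first box $x_1$ is larger than on all the others, by a fixed margin. This proves (b).
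\end{proof}

\begin{Pro}\label{chan2}
For every $c=(c',-1)\in\R^3\times\R$ there is a smooth $A$ on $\T^4$ such that $(\frac12\langle Ap,p\rangle,c,\frac12)$ has a channel.
\end{Pro}

\begin{proof}
Write $x=(x',x_4)$ and $p=(p',p_4)$. Take two disjoint copies of the construction of Lemma \ref{wander}, differing by a translation in $x_2$, and scale them into a ball $\mathbb B\subset\T^3$. Denote their affine maps by $\phi_k^\pm$. Choose a smooth field $X$ on $\T^4$, with fourth component $1$ and with $X-e_4$ supported in $\mathbb B\times(\frac13,\frac23)$, whose time-one map on $\{x_4=0\}$ is given by the two copies of $G$. Take $l_{c'}$ with $l_{c'}=0$ on $\mathbb B$, and put
\begin{gather*}
\langle A_1p,p\rangle=|p'|^2+\langle p,X\rangle^2,\qquad W_1=l_{c'}(x')-x_4,\\
\nu(s)=1+\sum_{k\ge0}(n_k-1)\,\varsigma(|s|-k-1),
\end{gather*}
with $\varsigma$ as in Section 4.

On $\TT_k^\pm$ let $\Psi(z,s)$ be the image of $(\phi_k^\pm(z),0)$ under the flow of $X$ at time $\int_{k+1}^{|s|}\nu\in(0,n_k]$. By Lemma \ref{wander}(a) the pieces fit together smoothly, and by (b) the map is injective. The $C^r$ norms of the flow at time $t$ grow at most exponentially in $|t|$, and $n_k=O(\sqrt{k+1})$. This gives (C3). On these blocks $\partial_s=\pm\nu X$, and the $z$-directions are tangent to the levels of $x_4$. Hence $A_1$ and $W_1$ have there the form required in (C1) and (C2), with $\mu=\nu^{-2}$.

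It remains to insert the central block. Let $\mathbb B'$ be the open part of $\mathbb B$, cut off by the separating plane, that contains the two boxes $\phi_0^\pm(\overline Q_{10})$. The closure of the image constructed so far meets $\mathbb B'\times(-\frac13,\frac13)$ only in the cylinders $\phi_0^\pm(\overline Q_{10})\times[0,\frac13)$. The affine maps $\phi_0^+E_0^+$ and $\phi_0^-E_0^-$ have opposite orientations. We can therefore move the two boxes in the direction of negative $x_4$, deform them along the way by affine maps into two small cubes with mirror-image parametrizations, and join these by a U-turn. This embeds a neighborhood of $\overline Q_{10}\times[-1,1]$ in $\mathbb B'\times(-\frac13,\frac13)$, with $x_4<0$ for $|s|<1$ and
\[
\Psi(y,s)=(\phi_0^\pm E_0^\pm y,\ |s|-1)\qquad\text{for }\pm s\text{ near }1 .
\]

On the image of this neighborhood define $W_2=1-|s|$ and $\langle A_2p,p\rangle=p_s^2+|p_y|^2$. Where $|s|$ is near $1$ we have $W_2=W_1$, and both $A_1$ and $A_2$ have the form (C2) with $\mu=\nu=1$. Take a cutoff $\zeta$ equal to $1$ near the closed central block and supported in a small neighborhood of it. Put
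\[
W=W_1+\zeta(W_2-W_1),\qquad A_3=A_1+\zeta(A_2-A_1),
\]
with the corrections extended periodically. Then $A_3$ satisfies (C2), and $\langle A_3DW,DW\rangle=1$ a.e.\ on a neighborhood of $\overline{\Psi(\TT)}$. Let $A$ be the product of $A_3$ and a smooth function with values in $(0,1]$, equal to $1$ on $\overline{\Psi(\TT)}$ and sufficiently small outside that neighborhood. Then (C1) holds as well.
\end{proof}

\begin{proof}[Proof of Main Result \ref{MR3}]
Write $\R^n=\R^4\times\R^{n-4}$ and $c=(\hat c,\check c)$.

For (1), apply Theorem \ref{realize} to the channel of Proposition \ref{chan1}. We obtain $\hat H=\frac12|\hat p|^2+\hat V$ on $\T^4$, with $\hat V(0)=0$, $\hat V<0$ elsewhere and $\alpha_{\hat H}(\hat c)=0$, together with a solution $\hat v$. If $n>4$, add the Hamiltonian
\[
\check H=\tfrac12|\check p|^2-C\sum_{i>4}\sin^2(\pi x_i),
\]
with $C$ so large that $\alpha_{\check H}(\check c)=0$. Let $\check v$ be a corresponding solution; then $D\check v(0)=0$. The sum $v_c=\hat v+\check v$ comes from a weak KAM solution for $\hat H+\check H$. The subspace $\R^4\times\{0\}$ is invariant and carries the semiflow of $\hat v$. This proves (1).

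For (2), note that when $V=0$, multiplying $c$ and $v_c$ by a positive number only rescales time. After such a scaling, a permutation and a reflection of the coordinates, we may assume $c_4=-1$. Proceed as before, using Proposition \ref{chan2}. We obtain a smooth Hamiltonian $H=\frac12\langle Ap,p\rangle+V$ on $\T^n$ with $V<\frac12=\alpha_H(c)$. The Hamiltonian
\[
\frac12+\frac{H-\frac12}{1-2V}=\frac{\langle Ap,p\rangle}{2(1-2V)}
\]
has no potential and has the same solutions at the level $\frac12$. The last assertion of Theorem \ref{realize} provides the required point in $\R^4\times\{0\}$.

In both cases (R) fails by Proposition \ref{basic}(c), so some interval consists of critical values.
\end{proof}

\appendix
\section{A local Cauchy problem}

In this appendix $D$ denotes differentiation in $z\in\R^3$, and $\|\varphi\|=\sup\max(|D\varphi|,|D^2\varphi|)$, with the operator norm on matrices.

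\begin{Lem}\label{cauchy}
There is an absolute constant $C_0$ with the following property. Let $L\ge1$ and $\tau_0\le2$. Let $K(z,\tau,p)$ be smooth on $Q_{10}\times[0,\tau_0]\times\{|p|\le1/L\}$. Assume that $K$ and $K_p$ vanish at $p=0$, and that the derivatives of $K$ in $(z,p)$ up to order four are bounded by $L$. Let $\psi_0(z)$ and $g(z,\tau)$ be smooth for $z\in Q_{10}$, with
\[
\|\psi_0\|+\int_0^{\tau_0}\|g(\cdot,\tau)\|\,d\tau\le\epsilon,\qquad 0<\epsilon\le\frac1{C_0L}.
\]
Then the problem $\psi_\tau+K(z,\tau,D\psi)=g$, $\psi(\cdot,0)=\psi_0$, has a smooth solution on $Q_9\times[0,\tau_0]$ with $\|\psi(\cdot,\tau)\|\le2\epsilon$. At every point,
\begin{equation}\label{eq:cauchy}
\Big|D\psi(z,\tau)-D\psi_0(z)-\int_0^\tau Dg(z,t)\,dt\Big|\le C_0L\epsilon\Big(|D\psi_0(z)|+\int_0^\tau|Dg(z,t)|\,dt\Big).
\end{equation}
\end{Lem}

\begin{proof}
By Taylor's formula, $|K_p|+|K_{pz}|\le CL|p|$ and $|K_z|+|K_{zz}|\le CL|p|^2$. For $z_0\in Q_{19/2}$ solve the characteristic system
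\begin{gather*}
\dot z=K_p,\qquad \dot p=Dg-K_z,\\
\dot\Xi=D^2g-K_{zz}-K_{zp}\Xi-\Xi K_{pz}-\Xi K_{pp}\Xi,
\end{gather*}
with initial values $(z_0,D\psi_0(z_0),D^2\psi_0(z_0))$. As long as $z\in Q_{10}$ and $|p|,|\Xi|\le2\epsilon$, we have
\[
|\dot z|\le CL\epsilon,\qquad \max(|\dot p|,|\dot\Xi|)\le\|g(\cdot,\tau)\|+CL\epsilon^2 .
\]
If $C_0$ is large, these conditions therefore persist up to time $\tau_0$.

The matrix $\mathcal J=\partial z/\partial z_0$ solves $\dot{\mathcal J}=(K_{pz}+K_{pp}\Xi)\mathcal J$. So $z_0\mapsto z(\tau)$ is $CL\epsilon$-close to the identity in $C^1$. It is thus a diffeomorphism of $Q_{19/2}$ onto a set containing $Q_9$. The method of characteristics gives a smooth solution with $D\psi=p$ and $D^2\psi=\Xi$.

Differentiating the equation in $z$, we find
\[
|\partial_\tau D\psi-Dg|\le|K_z|+|D^2\psi|\,|K_p|\le CL\epsilon\,|D\psi| .
\]
Gronwall's lemma at fixed $z$ gives \eqref{eq:cauchy}.
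\end{proof}

\end{document}
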